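\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Complete Spectrum of Singlet Operators\\ in Large $N$ Tensor Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large $N$ infrared scaling dimensions of all the singlet operators in the
fermionic tensor quantum mechanics with $O(N)^3$ symmetry. We prove to all orders in the coupling
that, once self-contractions are subtracted, the connected singlets obey Wick's theorem, and we
classify the leading diagrams in the two-point function of an arbitrary pair of singlets. They
consist of trees and ladders only. In the conformal limit the dimensions are additive: each double
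index contraction contributes an eigenvalue of a ladder kernel, each remaining field contributes
$1/4$, and each derivative contributes $1$. Triangles in the contraction pattern remove operators
from the spectrum, and we find exactly which ones. The whole spectrum is encoded in a closed
formula for the infrared partition function. Apart from the identity and the Hamiltonian, the
lowest singlets are ten operators with $h=2$ and one with $h=5/2$. The number of operators with
$h\le k/2$ is asymptotic to $e^{-5/2}\,2^k k!/(\pi k)$.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Tensor models with a tetrahedral interaction have a large $N$ limit governed by melon diagrams
\cite{Gurau,CT}. Their fermionic quantum mechanical versions \cite{Witten,KT} reproduce, without
disorder, the propagator and the bilinear spectrum of the Sachdev-Ye-Kitaev (SYK) model
\cite{SY,Kitaev,MS}. They also contain a vast number of other singlet operators, one for each way
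of contracting the indices of many tensors.

Bulycheva, Klebanov, Milekhin and Tarnopolsky \cite{BKMT} began the study of these operators in
the $O(N)^3$ model. They estimated the number of $2k$-particle singlets in the free theory as
$2^kk!$, argued that most of them have infrared dimension $k/2$, and suggested that the dimensions
of operators renormalized by several ladders are additive. They left the full singlet spectrum as
an open problem.

The four-point function is known in all its channels \cite{NY,Yoon,KPP}, and bilinear spectra have
been computed in many melonic theories (see \cite{FT} for a recent account). For higher operators
the closest work is that of Benedetti, Gurau and Suzuki \cite{BGS}. In a long-range bosonic model
they computed correlators of the quadratic and quartic singlets, and discussed the $N$-scaling of
the maximally single-trace and maximally multi-trace families. The density of singlet states has
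been found in a model deformed by a large mass \cite{Choudhury}. For general invariants even large
$N$ factorization is delicate. It fails for Gaussian tensors \cite{GJS,BK}, and has been
established for special families of invariants \cite{CCL}, including the melonic ones in
interacting models \cite{Smith}. We are not aware of an earlier determination of the spectrum for
arbitrary contraction patterns.

In this paper we find that spectrum. Section \ref{sec:ops} introduces a basis of singlets without
self-contractions. In section \ref{sec:fact} we show that all their correlators have a large $N$
limit and that the connected singlets become generalized free fields. In section \ref{sec:diag} we
classify the leading diagrams, which gives formula (\ref{master}) for the two-point function of
any two singlets. In section \ref{sec:dims} we derive the following rules:
\begin{enumerate}
\item Two fields with at least two indices in common contribute a solution of the corresponding
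bilinear kernel equation, plus the number of derivatives acting on the bilinear.
\item Every other field $\partial_t^n\psi$ contributes $\frac14+n$.
\item Operators containing $\partial_t^n(\psi^3)$, where $\psi^3$ is the triangle appearing in the
equation of motion, are removed. There are no other relations apart from Fermi statistics.
\end{enumerate}
These rules establish the additivity proposed in \cite{BKMT}. They also show that the absence of
double contractions does not guarantee the dimension $k/2$: the scaling operators of this dimension
are asymptotically only a fraction $1/e$ of the $2k$-particle operators of the gauged model. In
section \ref{sec:count} we obtain the infrared partition function (\ref{ZIR}) and the sharp growth
law (\ref{growth}).

Throughout, $N\to\infty$ is taken first, with the number of fields in each operator fixed.
Sections \ref{sec:fact} and \ref{sec:diag} are combinatorial and hold at every order in the
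coupling. The scaling dimensions rest in addition on the usual zero-temperature conformal limit of
the propagator and of the single ladder, which we take from the literature and state at the
beginning of section \ref{sec:dims}. We do not study the non-conformal effects of the soft modes.

\section{Singlet Operators in the $O(N)^3$ Model}
\label{sec:ops}

The model of \cite{KT} contains Majorana fermions $\psi^{abc}$, $a,b,c=1,\dots,N$, with action
\begin{equation}
S=\int dt\Big(\frac i2\psi^{abc}\partial_t\psi^{abc}
+\frac{J}{4N^{3/2}}\psi^{a_1b_1c_1}\psi^{a_1b_2c_2}\psi^{a_2b_1c_2}\psi^{a_2b_2c_1}\Big)\,.
\end{equation}
The equation of motion relates $\partial_t\psi^{abc}$ to
$(\psi^3)^{abc}=\psi^{ab_1c_1}\psi^{a_1bc_1}\psi^{a_1b_1c}$. We work in Euclidean time and gauge
the $O(N)^3$ symmetry, which on the line just sets its charges to zero.

A singlet is specified by a graph $B$, not necessarily connected, with a vertex for each field and
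an edge of color $i=1,2,3$ for each contraction of $i$-th indices. One edge of each color meets
every vertex, and all isomorphisms are understood to preserve the colors. As in \cite{BKMT}, two
vertices joined by exactly two edges form a \emph{bubble}. We call two vertices joined by three
edges a \emph{pair}. A \emph{triangle} $\tau$ has the index structure of $\psi^3$, and shrinking it
to a vertex gives a new colored graph $B/\tau$. The three sides of a triangle have different
colors, so a vertex of a bubble or pair never belongs to a triangle.

To a graph with $m$ vertices we associate the multi-local operator
\begin{equation}
O_B(t_1,\dots,t_m)=N^{-3m/4}\,{:}\psi(t_1)\cdots\psi(t_m){:}\Big|_{\text{contracted according to }B}\,.
\label{OB}
\end{equation}
The ordering is defined with a Grassmann source $\eta$ by
\begin{equation}
{:}e^{\int\eta\psi}{:}\;=\;e^{\int\eta\psi}\big/\big\langle e^{\int\eta\psi}\big\rangle\,,
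\end{equation}
where the expectation value is that of the \emph{interacting} theory. Such products are known as
Wick or Appell polynomials \cite{LM}. A related centering gives a nearly orthogonal basis of
invariants for Gaussian tensors \cite{KMW}. The ordering only subtracts singlets with fewer fields,
so the $O_B$ span all the singlets. If $W[\eta]$ generates the connected diagrams, a correlator of
ordered exponentials equals $\exp(W[\sum_j\eta_j]-\sum_jW[\eta_j])$. Hence the correlators of the
$O_B$ are sums over the diagrams in which \emph{every connected piece has legs on at least two
operators}. Here each external field is a separate endpoint: the edges of $B$ do not count as
connections.

\section{Large $N$ Factorization}
\label{sec:fact}

Let $\Gamma$ be a connected piece with $V$ interaction vertices, $p$ legs and $F$ closed index
loops, $F_i$ of which have color $i$. It has $3p/2$ open index strands, which form a colored graph
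$\partial\Gamma$ on its legs. We call a strand \emph{returning} if both its ends are on the same
operator, and \emph{through} otherwise. Let there be $r$ returning strands and $n=n_1+n_2+n_3$
through strands, $n_i$ of color $i$. Then $r+n=3p/2$.

The edges of the operators close the open strands into further loops. Each such loop contains a
returning strand or at least two through strands, so there are at most $\sum_\Gamma(r+n/2)$ of
them. Including the couplings and the normalization (\ref{OB}), the power of $N$ in the diagram is
at most $\sum_\Gamma w(\Gamma)$, where
\begin{equation}
w(\Gamma)=F+\frac r2-\frac{3V}2\,.
\label{w}
\end{equation}
The bound is attained precisely when the following holds:
\begin{quote}
$(*)$ Every loop passing through an operator contains either one returning strand or two through
strands, and no other open strand.
\end{quote}

To bound $w$ we use the jackets of \cite{CT,KT}. Erasing color $i$ turns $\Gamma$ into a connected
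ribbon graph $\Gamma_i$ with $V+p$ vertices (counting the ends of the legs) and $2V+p/2$ edges. Its
faces are the $F-F_i$ remaining loops and the cycles of $\partial\Gamma$ in the two remaining
colors. We call the latter \emph{boundary cycles} and denote their number by $c_i$. The Euler
characteristic is
\begin{equation}
\chi_i=\frac p2-V+F-F_i+c_i\le2\,.
\label{euler}
\end{equation}
Summing over $i$ gives the identity
\begin{equation}
2w=-\sum_{i=1}^3(2-\chi_i)-\sum_{i=1}^3\Big(c_i+\frac{n-n_i}2-2\Big)\,.
\label{wid}
\end{equation}
Every term in the second sum is non-negative. This is clear if $c_i\ge2$. If $c_i=1$, the single
boundary cycle visits at least two operators, so it contains at least two through strands and
$n-n_i\ge2$. Therefore $w\le0$, and all the correlators of the $O_B$ have finite large $N$ limits.

We call $\Gamma$ \emph{leading} if $w=0$. This requires all three $\Gamma_i$ to be planar, and
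$(c_i,n-n_i)=(1,2)$ or $(2,0)$ for each $i$. In either case the legs lie on exactly two operators;
we call them the left and right legs. When $c_i=2$, one boundary cycle consists of the left legs
and the other of the right legs. Up to a permutation of colors there are three solutions:
\begin{equation}
\begin{array}{c|ccc}
\text{type}&\text{I}&\text{II}&\text{III}\\ \hline
(n_1,n_2,n_3)&(1,1,1)&(2,0,0)&(0,0,0)\\
(c_1,c_2,c_3)&(1,1,1)&(2,1,1)&(2,2,2)
\end{array}
\label{types}
\end{equation}
Each $n_i$ has the parity of the number of legs on one side. Hence this number is odd for type I
and even for types II and III.

Now take two adjacent vertices of an operator in a diagram of order $N^0$. By $(*)$, they are
either legs of the same piece, or are joined by through strands to one and the same other
operator. In both cases their pieces lead to the same partner. A connected graph therefore has
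only one partner, and for connected $B_1,\dots,B_q$
\begin{equation}
\langle O_{B_1}\cdots O_{B_q}\rangle=\sum_{\text{pairings}}\ \prod_{(jl)}
\langle O_{B_j}O_{B_l}\rangle+O(N^{-1/2})\,.
\label{wick}
\end{equation}
This is consistent with \cite{GJS}. The failure of factorization found there means that the
fluctuations of an invariant need not be small compared with its mean, while (\ref{wick})
describes the fluctuations themselves.

\section{Construction of the Leading Diagrams}
\label{sec:diag}

Replacing a two-point subgraph by a line does not change $\partial\Gamma$, and by (\ref{wid}) such
a subgraph is at most of order $N^0$. The leading ones sum to the melonic propagator $G$. We may
therefore use $G$ on every line and consider only \emph{skeletons}, in which at least four lines,
legs included, leave every non-empty set of vertices.

A \emph{rung} of color $i$ consists of two vertices joined by two lines which carry a closed loop
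of color $i$. A ladder is a sequence of rungs, each with one vertex on either rail. We will prove
the following statement.
\begin{quote}\it
A leading skeleton is a single line or a ladder, with a tree attached to each of its ends. The
trees on one side carry the left legs and those on the other side carry the right legs.
\end{quote}
A tree may consist of just one leg. The converse is simple. \emph{Pruning} a vertex with three legs
on the same side, i.e.\ replacing it by a single leg, removes three returning strands and leaves
$w$ unchanged. A ladder with $q$ rungs has $(F,r)=(3q-2,4)$ if all the rungs have the same color,
and $(3q-3,6)$ otherwise \cite{NY}. Both cases give $w=0$. Thus lines, one-color ladders and
many-color ladders realize types I, II and III respectively.

\subsection{Short loops and strands}

Let $\Gamma$ be a connected skeleton with $V\ge1$ and all three $\Gamma_i$ planar. The length
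$\ell$ of a loop or strand is the number of times it passes through an interaction vertex. The
lengths add up to $6V$, so (\ref{euler}) gives
\begin{equation}
\sum_{\text{loops}}(4-\ell)+\sum_{\text{open strands}}(2-\ell)=4F+3p-6V=12-2(c_1+c_2+c_3)\,.
\label{curv}
\end{equation}
As in the classification of vacuum graphs \cite{CT,BNT}, we look for short loops. A loop of color
$i$ goes straight across the vertices of $\Gamma_i$, and the color of the strand on its left
changes at each of them. Since $\Gamma_i$ is orientable, the loop has even length. The only
positive terms in (\ref{curv}) therefore come from rungs and from strands of length one.

A \emph{bridge} is an internal line whose removal disconnects $\Gamma$. Cutting it gives two
skeletons $\Gamma'$ and $\Gamma''$ with planar jackets. In $\Gamma_i$ the same face runs along both
sides of the bridge. This face has two colors, so it is a boundary cycle, and the cut splits it in
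two:
\begin{equation}
c_i=c_i'+c_i''-1\,.
\label{bridge}
\end{equation}
If $\Gamma$ has no bridges and $V\ge2$, we have two further properties.
\begin{enumerate}
\item[(a)] \emph{The ends of a strand of length one and color $i$ lie on different boundary cycles
of $\Gamma_i$.} The two legs are opposite at their common vertex of $\Gamma_i$. The other two lines
at this vertex lie on a cycle, which separates the legs on the sphere.
\item[(b)] \emph{A rung of color $i$ has boundary cycles of $\Gamma_i$ on both of its sides.} It
forms a simple closed curve in $\Gamma_i$, and each of its vertices sends one line to either side.
If one side contained no legs, the vertices on that side would form a two-point subgraph. If there
were no such vertices, the rung itself would form one.
\end{enumerate}

\subsection{Trees}

Suppose that $c_1=c_2=c_3=1$. Then $\Gamma$ is a tree. Indeed, by (\ref{bridge}) the assumption is
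preserved when bridges are cut, so it suffices to exclude a bridgeless graph with $V\ge2$. In such a
graph (a) and (b) rule out all the positive terms in (\ref{curv}), whereas the sum equals $6$.

In particular, a leading skeleton of type I is a tree. If $V\ge2$, it has two end vertices, each
with three legs joined pairwise by strands. When three such legs are not on the same side, two of
these strands are through strands. Since $n=3$, at least one of the end vertices can be pruned. If
$V=1$, the legs split as $1+3$, because a $2+2$ split has $n=4$. Pruning therefore reduces the tree
to a single line, as claimed.

\subsection{Ladders}

For types II and III we use induction on $V$. Suppose first that there is a bridge. Then one of the
two parts has $(c_1,c_2,c_3)=(1,1,1)$. For type II this is immediate from (\ref{bridge}). For type
III the graph $\partial\Gamma$ is disconnected. It is made by deleting one vertex from each of
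$\partial\Gamma'$ and $\partial\Gamma''$ and joining the loose edges. Deleting a vertex cannot
disconnect a colored graph, since its neighbors remain joined along two-colored cycles. Hence one
part has a disconnected boundary and all its $c_i\ge2$, and (\ref{bridge}) gives $(1,1,1)$ for the
other part. This part is a tree. Its legs lie on a single boundary cycle of every $\Gamma_i$, so
they are all on the same side. We prune it and apply the inductive hypothesis.

Now suppose that there is no bridge. We have $V\ge2$, and by (a) every strand of length one is a
through strand. Let us show that $\Gamma$ contains a rung. For type II the sum (\ref{curv}) equals
$4$, while the two through strands contribute at most $2$, so a rung must be present.

For type III the sum vanishes and there are no strands of length one. Without a rung, every open
strand would have length exactly two. Consider a vertex carrying a left leg. The three strands
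from this leg pass along the three other lines of the vertex, and each ends on a left leg at the
next vertex. By connectedness every vertex carries a left leg. A vertex with a right leg then has
two legs, and thus a strand of length one. This is a contradiction.

By (b), the rung separates the left legs from the right legs. Cut its four outer lines, obtaining a
left part $L$, the rung, and a right part $R$. The cut lines serve as the right legs of $L$ and the
left legs of $R$. A closed loop which is cut produces at least two returning strands, and a
returning strand which is cut produces at least one. Thus (\ref{w}) gives
\begin{equation}
0=w(\Gamma)\le w(L)+w(\text{rung})+w(R)\,.
\end{equation}
The part $L$ is either connected, or has two components with one right leg each and hence an odd
number of left legs each. The same holds for $R$ with the sides exchanged. Every component has legs
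on both sides, so it has $w\le0$, and all of them must be leading. By the result for type I and
the inductive hypothesis, $L$ consists of two lines or a ladder, with trees attached. It has only
two right legs, so the trees are attached on the left only. The mirror statement holds for $R$.
Gluing the three parts back together completes the proof.

\subsection{The two-point function}

Let us return to $\langle O_BO_{B'}\rangle$. By $(*)$, the three legs of a vertex which can be
pruned form a triangle of $B$ or $B'$. Pruning the vertex and shrinking the triangle removes three
loops, one coupling and two factors of $N^{-3/4}$, so the power of $N$ is unchanged. After all the
trees are pruned, $(*)$ says that the lines and rails define an isomorphism between the two reduced
graphs. It also says that a one-color ladder ends on a bubble or pair, and that a many-color ladder
ends on a pair. On a bubble the rungs must have the color of the two outgoing edges.

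Let $K$ be the SYK kernel, to which a rung of each color contributes $K/3$. Introduce auxiliary
operators $\Xi_C$ whose two-point functions are, up to an overall ordering sign,
\begin{equation}
\langle\Xi_C\,\Xi_{C'}\rangle=\sum_{\phi:\,C\cong C'}\sgn\phi
\prod_{\text{bubbles}}\Big(\frac1{1-K/3}GG\Big)
\prod_{\text{pairs}}\Big(\frac1{1-K}GG\Big)\prod_{\text{other vertices}}G\,.
\label{Xi}
\end{equation}
Each factor connects vertices of $C$ to their images under $\phi$. We have shown that in all large
$N$ two-point functions
\begin{equation}
O_B(t)=\sum_{\mathcal F}\int ds\;T_{\mathcal F}(t;s)\;\Xi_{B/\mathcal F}(s)\,.
\label{master}
\end{equation}
The sum is finite. It runs over the forests $\mathcal F$ produced by shrinking triangles one after
another, including the empty forest. The tree amplitude $T_{\mathcal F}$ has one interaction
vertex for each triangle shrunk, joined by propagators to its three corners. The vertices of $B$
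which are left untouched keep their times. Apart from signs, the derivation did not use the
statistics, the dimension of spacetime or the form of the bare propagator.

\section{Scaling Dimensions of General Singlet Operators}
\label{sec:dims}

We now pass to the conformal limit, using two known results. First, the propagator becomes
$G(t)\propto\sgn(t)/|t|^{1/2}$ \cite{SY,Kitaev,KT}. Second, the operator product expansion (OPE) at
the end of a ladder consists of one conformal family, of positive norm, for each $h>1/2$ at which
the kernel has eigenvalue $1$, with the two exceptions noted below \cite{MS,KT,NY}. The eigenvalues
are expressed through
\begin{equation}
g(h)=-\frac32\,\frac{\tan\frac\pi2(h-\frac12)}{h-\frac12}\,,\qquad
\tilde g(h)=-\frac12\,\frac{\tan\frac\pi2(h+\frac12)}{h-\frac12}\,,
\end{equation}
and there are three towers, labeled by $n=0,1,2,\dots$:
\begin{equation}
\begin{array}{l|c|l|c}
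&\text{equation}&\text{solutions}&\text{value without ladders}\\ \hline
\text{pair}&g=1&h^0_n=2,\ 3.77,\ 5.68,\dots&2n+3/2\\
\text{symmetric bubble}&g/3=1&h^S_n=1.74,\ 3.60,\dots&2n+3/2\\
\text{antisymmetric bubble}&\tilde g=1&h^A_n=1,\ 2.65,\ 4.58,\dots&2n+1/2
\end{array}
\label{towers}
\end{equation}
Each solution exceeds the corresponding value without ladders. The symmetric traceless bilinears
were assigned the equation $g=1$ in \cite{BKMT}. The factor $1/3$ arises because only one color of
rung contributes, as found in \cite{NY} (see also \cite{KPP}).

The exceptions are $h^0_0=2$ and $h^A_0=1$, the latter being the shadow of the solution $h=0$. They
correspond to the soft modes \cite{MS,Choudhury} associated with the Hamiltonian and the charges.
The Hamiltonian creates no state from the vacuum and the charges vanish, so as usual these two
solutions are omitted from the conformal OPE.

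Let us state the result precisely. Let $\mathcal V_B$ be the tensor product of the polynomials in
$\partial_v$, one variable for each vertex outside the bubbles and pairs, with the space of ladder
operators and their descendants for each bubble and pair. We grade it by the additive dimension
\begin{equation}
h=\sum_v\Big(\frac14+\deg\partial_v\Big)+\sum_{\text{bubbles, pairs}}
\big(h_n+\text{number of derivatives}\big)\,,
\label{add}
\end{equation}
and equip it with the product inner product of radial quantization. In particular the
$\partial_v^n$ are orthogonal, with squared norm $n!\,(\frac12)_n$. For a triangle $\tau$, let
$\mathcal I_\tau\subset\mathcal V_B$ consist of the elements which depend on its three variables
only through their sum. These are the operators containing $\partial_t^n(\psi^3)$. Define
\begin{equation}
\mathcal H_B=\Big(\sum_\tau\mathcal I_\tau\Big)^{\!\perp}\cong\ \mathcal V_B\Big/\sum_\tau\mathcal I_\tau\,.
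\end{equation}
Then the space of singlet scaling operators is
\begin{equation}
\bigoplus_B\,(\mathcal H_B)^{\Aut B}\,,
\label{spectrum}
\end{equation}
with dimensions (\ref{add}). The automorphisms act with the sign required by Fermi statistics. We
derive this in three steps.

\paragraph{Expansion of a general singlet.}
Place the fields of $O_B$ close to the origin and those of a probe $O_{B'}$ outside an interval
$|t|<\rho$. We call an operator \emph{lower} if it is a superposition of singlets with fewer fields
than $B$, all inside the interval. Define $\hat O_B$ by (\ref{master}), but with every vertex of
the forest restricted to $|s|>\rho$. In a general term of (\ref{master}), collect the forest
vertices inside the interval, together with the subtrees joining them to the fields of $B$, into a
subforest $\mathcal F_0$. This gives
\begin{equation}
O_B(t)=\hat O_B(t)+\sum_{\mathcal F_0\ne\emptyset}\int_{\text{roots inside}}ds\;
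T_{\mathcal F_0}(t;s)\,\hat O_{B/\mathcal F_0}(s)\,.
\end{equation}
By induction on the number of fields, $O_B-\hat O_B$ is lower.

After the sum over forests on $B'$, the correlator $\langle\hat O_BO_{B'}\rangle$ is built from
products of separate correlation functions. Each of them involves, from inside the interval, only
one field, one bubble or one pair of $B$. To see this, note that shrinking a triangle never creates
an edge between two untouched vertices. Any new bubble or pair therefore contains a root of the
forest, and the roots lie outside. A factor with one field inside is analytic in its position and
can be Taylor expanded. A factor with a bubble or pair can be expanded using the bilinear OPE.
Hence $\hat O_B(t)$ is a sum of local operators $\hat O_P$, $P\in\mathcal V_B$. Only the projection
of $P$ onto the $\Aut B$ invariants matters.

\paragraph{Operators which are removed.}
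If $P\in\mathcal I_\tau$, then $\hat O_P$ is a coefficient in the expansion of $\hat O_B$ with the
three times of $\tau$ set to a common value $t$. Let us show that this operator is lower. Act with
$\partial_t$ on the field of $O_{B/\tau}$ at the shrunken vertex. In each diagram this removes a
bare propagator and moves the first interaction vertex on that leg to time $t$. If that vertex
belongs to the forest, we obtain a tree amplitude times an operator with still fewer fields. In all
other cases its three remaining lines belong to pieces which reach the probe. These terms are
exactly the leading diagrams of $O_B$ with the three times equal, multiplied by the coupling. This
is the equation of motion for ordered operators. It expresses $O_B$ at these coincident times, and
therefore $\hat O_P$, through lower operators.

\paragraph{Operators which survive.}
Every non-empty forest contains a vertex $s$ attached directly to a triangle $\tau$ of $B$. Since
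$\partial_t^nG(t-s)|_{t=0}=(\frac12)_n\,s^{-n}G(-s)$, its three propagators act on $P$, up to a
common factor, by the substitution
\begin{equation}
\partial_1^{n_1}\partial_2^{n_2}\partial_3^{n_3}\ \to\
(\tfrac12)_{n_1}(\tfrac12)_{n_2}(\tfrac12)_{n_3}\,s^{-n}
=\frac{s^{-n}}{n!}\big\langle(\partial_1+\partial_2+\partial_3)^n,\
\partial_1^{n_1}\partial_2^{n_2}\partial_3^{n_3}\big\rangle\,,
\label{subst}
\end{equation}
where $n=n_1+n_2+n_3$. For $P\in\mathcal H_B$ the result vanishes identically in $s$. Only the
empty forest remains, so $\hat O_P$ is independent of $\rho$ and equals the corresponding
coefficient of $\Xi_B$. By (\ref{Xi}) it is orthogonal to all the lower operators, and to the
surviving operators of all other graphs. Its two-point function is a pure power with dimension
(\ref{add}). The matrix of norms on $(\mathcal H_B)^{\Aut B}$ is $|\Aut B|$ times the product inner
product, which is positive definite.

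The third step shows that the operators (\ref{spectrum}) are independent scaling operators. The
first two show, by induction on the number of fields, that nothing else appears in the expansion of
any multi-local singlet. This completes the derivation.

\subsection{Low-lying operators}

Let us find all the operators with $h<3$. A pair contributes at least $3.77$ and a bubble at least
$1.74$. An operator with $h<3$ and a bubble could thus contain at most four more fields, with no
second bubble and no derivatives. These four fields would form triangles, so the operator is
removed. It remains to consider bubble-free graphs with at most ten vertices.

On the tetrahedron, the invariant polynomials of degree at most one are $1$ and $\sum_v\partial_v$,
and both are removed. The first survivors are $(\partial_1-\partial_4)(\partial_2-\partial_3)$ and
$(\partial_1-\partial_2)(\partial_3-\partial_4)$, with $h=3$. With six vertices there are two
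graphs. The prism has two disjoint triangles and needs a derivative on each, so $h\ge7/2$. The
graph $K_{3,3}$ has no triangles, but vanishes without derivatives by Fermi statistics
\cite{BKMT}. Its six automorphisms permute its vertices simply transitively, so exactly one operator
with a single derivative survives. It has $h=5/2$.

There are $17$ non-vanishing connected bubble-free graphs with eight vertices and $24$ with ten
\cite{BKMT}. Those containing a triangle arise by expanding a vertex of a smaller graph into a
triangle. With eight vertices we obtain the three operators called $O_i$ in \cite{BKMT} from the
prism, the three operators $\tilde O_i$ from the graphs with one bubble, and one operator from
$K_{3,3}$. The other ten are colorings of the cube and the M\"obius ladder, and have $h=2$. Using
the equation of motion on the triangles, the leading dimensions of the ordered operators are
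\begin{equation}
\begin{array}{l|c|c|l}
\text{operators}&\text{number}&h&\text{infrared operator}\\ \hline
\text{cube, M\"obius ladder}&10&2&\text{the same graph}\\
\text{expanded }K_{3,3}&1&5/2&K_{3,3}\text{ with one derivative}\\
O_1-O_2,\ O_2-O_3&2&3&\text{tetrahedron with two derivatives}\\
\tilde O_1,\ \tilde O_2,\ \tilde O_3&3&2h^S_0\approx3.49&\text{two symmetric bubbles}\\
O_1+O_2+O_3&1&h^0_1\approx3.77&\text{pair}
\end{array}
\end{equation}
The first and last lines agree with \cite{BKMT}, where the operator in the second line was also
assigned $h=2$.

All $24$ ten-particle operators contain triangles, as we can see by constructing them. The cube has
$24$ edge colorings and $48$ uncolored symmetries, while the M\"obius ladder has $18$ and $16$.
Expanding one of their vertices therefore gives $8\cdot24/48+8\cdot18/16=13$ graphs. From $K_{3,3}$
we get three by two nested expansions and one by expanding two non-adjacent vertices. From the
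tetrahedron we get one by expanding three of its vertices. We get three more by expanding two of
its vertices and then a corner of one of the new triangles, such that no symmetry remains. The last
three come from expanding a vertex shared by two triangles in $\tilde O_i$. These $24$ graphs have
no non-trivial automorphisms, so they do not vanish and they exhaust the list. All of them are
removed. The infrared partition function thus begins
\begin{equation}
\mathcal Z_{\rm IR}(x)=\sum_{\text{operators}}x^h=1+10x^2+x^{5/2}+O(x^3)\,.
\end{equation}
In particular, the conformal spectrum contains no relevant or marginal singlet besides the identity.

\section{Counting the Operators in the Infrared}
\label{sec:count}

\subsection{The partition function}

Singlets made of free letters are counted by an integral over the group
\cite{Sundborg,Aharony,BT,BKMT}. Let us show that the interacting spectrum (\ref{spectrum}) has a
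representation of the same kind. As a formal series in $x$, at $N\to\infty$,
\begin{align}
\mathcal Z_{\rm IR}=\int dM_1dM_2dM_3\,\exp\sum_{m=1}^\infty\frac1m\Big[&(-1)^{m+1}z_\psi(x^m)
\tr M_1^m\tr M_2^m\tr M_3^m+z_0(x^m)\notag\\
&+\sum_{i=1}^3\big(z_S(x^m)\chi_S(M_i^m)+z_A(x^m)\chi_A(M_i^m)\big)\Big]\,.
\label{ZIR}
\end{align}
Here $M_i\in O(N)$, the characters are $\chi_S(M)=\frac12((\tr M)^2+\tr M^2)-1$ and
$\chi_A(M)=\frac12((\tr M)^2-\tr M^2)$, and
\begin{equation}
z_\psi=\frac{x^{1/4}-x^{3/4}}{1-x}\,,\qquad
z_{0,S}=\sum_{n=0}^\infty\frac{x^{h^{0,S}_n}-x^{2n+3/2}}{1-x}\,,\qquad
z_A=\sum_{n=0}^\infty\frac{x^{h^A_n}-x^{2n+1/2}}{1-x}\,.
\label{letters}
\end{equation}
The sums include the two exceptional solutions $h^0_0=2$ and $h^A_0=1$, which will turn out to
count relations among the removed operators.

Two triangles with a common vertex share an edge. The triangles of $B$ therefore fall into disjoint
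clusters: single triangles, \emph{diamonds} made of two triangles, and tetrahedral components. The
space $\mathcal H_B$ is a tensor product over the clusters, bubbles, pairs and remaining vertices.
We write each factor as an alternating sum, denoting by $D$ the total derivative on a cluster.
\begin{itemize}
\item For a single triangle we subtract the polynomials in $D$. This is a letter with the indices
of $\psi$ and weight $-x^{3/4}/(1-x)$.
\item For a diamond with tips $a$ and $d$ we subtract the two spaces $\mathbb C[\partial_a,D]$ and
$\mathbb C[\partial_d,D]$, each of which is a triangle letter next to a field. Their intersection
$\mathbb C[D]$ has been subtracted twice and must be restored. The reflection of the diamond is an
even permutation of the fermions and exchanges the two spaces. The relation is their difference,
so it is antisymmetric in the two outgoing indices. It gives the term $x/(1-x)$ in $z_A$.
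\item For a tetrahedron the automorphisms permute the four triangles transitively. The invariants
subtracted are $\sum_vf(\partial_v,D)$, with $f$ an arbitrary polynomial. Suppose this sum
vanishes. Eliminating $\partial_4$ in favor of $D$ and differentiating with respect to $\partial_1$
and $\partial_2$ shows that $f$ is linear in its first argument. Hence
$f=(4\partial_v-D)\varphi(D)$. Restoring these relations gives the term $x^2/(1-x)$ in $z_0$.
\item For a bubble or pair we subtract the bilinears without ladders and add the ladder operators.
By (\ref{towers}), this gives all the other terms in (\ref{letters}).
\end{itemize}
Each alternating sum is the Euler characteristic of a complex whose only homology is the required
factor. This property is preserved by tensor products, provided the subtracted letters are given
reversed statistics, and by taking invariants under the finite group $\Aut B$. Expanding the
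product and summing over $B$ gives a sum over all graphs built from the letters (\ref{letters}),
with no restriction on neighboring letters. Indeed, any such graph expands into a unique $B$ with
marked subgraphs. A two-index letter closed on itself is excluded by the choice of $\chi_S$ and
$\chi_A$, since the pairs and tetrahedra have been treated separately. This unrestricted sum is the
integral (\ref{ZIR}). The construction extends the subtraction of the charges in \cite{BKMT}.

As a check, at order $x$ the four quartic invariants are canceled by one marked triangle and three
marked bubbles. It is also notable that the relations in the diamond and the tetrahedron, found
here by algebra alone, have exactly the dimensions and representations of the two exceptional
solutions of the kernel equations.

\subsection{Growth of the number of operators}

Let $\mathcal N(k)$ be the number of singlet scaling operators with $h\le k/2$. We will show that
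\begin{equation}
\mathcal N(k)=e^{-5/2}\,\frac{2^k\,k!}{\pi k}\,\big(1+o(1)\big)\,,\qquad k\to\infty\,.
\label{growth}
\end{equation}
Factorial growth in the infrared was anticipated in \cite{BKMT}, up to an undetermined exponential
factor.

By Burnside's lemma, the number of colored graphs with $2k$ vertices is
$b_k=\frac1{(2k)!}\sum_{\sigma\in S_{2k}}\mu(\sigma)^3$, where $\mu(\sigma)$ counts the perfect
matchings fixed by $\sigma$. As for unitary invariants \cite{BGR}, the identity dominates. To see
this, note that a $\sigma$ which contributes moves an even number $2j$ of points. If $\sigma'$ is
its restriction to them, then $\mu(\sigma)=(2k-2j-1)!!\,\mu(\sigma')$. An invariant matching joins
each of the at most $j$ cycles of $\sigma'$ either to itself, in at most one way, or to another
cycle, in at most $2j$ ways. Thus $\mu(\sigma')\le2^j(2j)^{j/2}$. Moreover
$\sum_{\sigma'}\mu(\sigma')^2\le2^j(2j)!$, because pairs of matchings are classified by the
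partitions of $j$. Relative to the identity, these permutations contribute at most
\begin{equation}
\binom{2k}{2j}(2j)!\;4^j(2j)^{j/2}\Big(\frac{(2k-2j-1)!!}{(2k-1)!!}\Big)^3
\le\Big(16e^3\sqrt{2/k}\Big)^j\,,
\end{equation}
where we bounded the ratio of double factorials by $(e/k)^j$. The sum over $j\ge1$ tends to zero.
Hence almost all graphs have no non-trivial automorphisms, and
\begin{equation}
b_k\simeq\frac{((2k-1)!!)^3}{(2k)!}\simeq\frac{2^k\,k!}{\pi k}\,.
\label{bk}
\end{equation}

Operators with fewer than $2k$ fields make a negligible contribution to $\mathcal N(k)$. Since the
ladders only raise the dimensions, the number with $2(k-j)$ fields is at most $b_{k-j}$ times the
number of ways to distribute up to $j/2$ derivatives. This is at most $b_{k-j}(2k)^{j/2}$. By
(\ref{bk}), $b_{k-j}/b_k\le C(j+1)(e/2k)^j$ for some constant $C$, so the sum over $j\ge1$ is
$O(b_k/\sqrt k)$.

An operator with $2k$ fields has $h\le k/2$ only if it has no derivatives, bubbles or pairs. It
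survives if its graph also has no triangles and no odd automorphisms. We therefore need the
probability that three independent random perfect matchings have no parallel edges and no
triangles. The mean numbers of these subgraphs are
\begin{equation}
3\binom{2k}2\frac1{(2k-1)^2}\to\frac32\,,\qquad 6\binom{2k}3\frac1{(2k-1)^3}\to1\,.
\end{equation}
We apply the usual method for short cycles in random regular graphs \cite{Bollobas}. In the joint
factorial moment of order $(q_1,q_2)$, the vertex-disjoint configurations contribute
$(3/2)^{q_1}\cdot1^{q_2}$ in the limit. An overlapping configuration has more edges than vertices
and contributes $O(1/k)$. The two counts thus tend to independent Poisson variables, and both
vanish with limiting probability $e^{-3/2}e^{-1}$. Together with (\ref{bk}), this gives
(\ref{growth}).

The same argument gives $e^{-3/2}b_k$ for the asymptotic number of bubble-free $2k$-particle
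operators, which are those counted for the gauged model in \cite{BKMT}. The further factor $1/e$ in
(\ref{growth}) is the effect of the equation of motion in the infrared.

\end{document}
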